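# Fully localized symbiotic rogue waves with prescribed nonlinear cores in a (2+1)-dimensional graded-index waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the (2+1)-dimensional variable coefficient coupled nonlinear Schrödinger equation (vc-CNLSE) of a graded-index waveguide, keeping both transverse variables. We prove that every smooth, rapidly decaying radial beam that disperses on zero background is, after rescaling, the core of an exact rogue wave. The wave is smooth and arbitrarily high, and it returns to the background in all directions of $(x,y,z)$. The self-phase modulation (SPM) coefficients are arbitrary, and the two cross-phase modulation (XPM) coefficients need only have the same sign. No integrability, proportionality of the components or smallness of the beam power is assumed. The cores include all such beams below the critical power, long-lived symbiotic Townes soliton pairs, and soliton pairs carrying a much higher rogue peak.

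## 1. Introduction

Two incoherently coupled beams in a tapered graded-index Kerr waveguide obey a (2+1)-dimensional vc-CNLSE. The same equation describes planar two-component condensates in a time-dependent trap.

De et al. [1] reduced this equation to one transverse variable. They obtained the semirational waves of Baronio et al. [2] for Manakov coupling, and symbiotic solitons and proportional rogue waves for unequal SPM and XPM. Manikandan et al. [3] found further vector rogue waves by such a reduction, which also accepts the higher-order waves of Zhang et al. [4]. All these solutions are constant along a transverse direction.

Away from integrability, Ward et al. [5] continued one-dimensional rogue waves numerically. Coppini and Santini [6] described quasi-one-dimensional ones at leading order, and Henninger [7] constructed rogue waves of variable coefficient semilinear wave equations. Bona et al. [8] proved finite-time dispersive focusing, also on a nonzero background. Gustafson et al. [9] constructed solutions of the defocusing planar equation that approach the background in one time direction. In the integrable one-dimensional case, Bilman et al. [10] showed that high-order rogue waves have a particular zero-background solution as their rescaled core.

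In this article we show that in two transverse dimensions the core can be *any* dispersing radial solution, in the sense of Section 3, and that the wave is localized in $x$, $y$ and $z$. We know of no earlier result that prescribes a nonlinear two-dimensional core, even for one component. The proof uses geometrical optics, Madelung variables and Leray–Schauder degree. It treats the radius as an evolution variable, as in the spatial dynamics of Kirchgässner and Scheel [11].

## 2. Model equation and similarity transformation

The model of [1] is
$$i\partial_zu_j+\frac{\beta(z)}2(\partial_x^2+\partial_y^2)u_j+\chi(z)\sum_{n=1}^2r_{jn}|u_n|^2u_j+\frac{f(z)}2(x^2+y^2)u_j=ig(z)u_j,\qquad j=1,2.\tag{1}$$
We keep the constraints of that paper,
$$\Omega=\int_0^zg,\qquad \chi=\frac{\beta(k^2+l^2)}{A_0^2}e^{-2\Omega},\qquad f=\frac1W\Big(\frac{W_z}{\beta}\Big)_z,\tag{2}$$
but use the lens transformation with two similarity variables. With $I(z)=\int_0^z\beta/W^2$, put
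$$u_j=\frac{A_0}{W}e^{\Omega+i\varphi}\,\Psi_j(X,Y,\zeta),\tag{3}$$
$$X=\frac{kx+ly}{W}-2mI,\qquad Y=\frac{ky-lx}{W}-m\Big(\frac kl-\frac lk\Big)I,\qquad \zeta=(k^2+l^2)I,$$
$$\varphi=\frac{W_z}{2\beta W}(x^2+y^2)+\frac mW\Big(\frac xk+\frac yl\Big)-\frac{m^2}2\Big(\frac1{k^2}+\frac1{l^2}\Big)I.$$
The operator $\partial_z+\beta\nabla\varphi\cdot\nabla$ annihilates $X$ and $Y$, whose gradients are orthogonal and of equal length. Also $2\varphi_z+\beta|\nabla\varphi|^2=f\,(x^2+y^2)$. Hence Equation (1) becomes
$$i\partial_\zeta\Psi_j+\tfrac12(\partial_X^2+\partial_Y^2)\Psi_j+\sum_nr_{jn}|\Psi_n|^2\Psi_j=0.\tag{4}$$
The solutions of [1] are independent of $Y$.

We assume that $\beta,W>0$ and that $\zeta$ ranges over $\mathbb R$, as it does for $\beta=1$, $W=\operatorname{sech}z$. Our only assumption on the real couplings is
$$d_1r_{12}=d_2r_{21}\quad\text{for some }d_1,d_2>0.\tag{5}$$

## 3. Coupled system and fully localized solutions

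A *core* is a global solution $\Phi$ of Equation (4), radial in $(X,Y)$, with Schwartz initial data and $\int|\Phi|^4\,dX\,dY\,d\zeta<\infty$.

**Theorem.** *Assume (5). Let $a_1,a_2>0$ and $\sigma_j=\sum_nr_{jn}a_n^2$. Let $\Phi$ be a core and let $\eta>0$. For every sufficiently large $\lambda$, Equation (4) has a smooth radial solution on $\mathbb R^3$ with the following properties.*

1. *$|\Psi_j(X,Y,\zeta)-\lambda\Phi_j(\lambda X,\lambda Y,\lambda^2\zeta)|\le\lambda^\eta$ everywhere.*
2. *$\Psi_j-a_je^{i\sigma_j\zeta}\to0$ as $|X|+|Y|+|\zeta|\to\infty$. For fixed $\lambda$ this difference is $O((1+|X|+|Y|)^{-1/5})$, uniformly in $\zeta$.*
3. *$|\Psi_j|^2=a_j^2+O((\log\lambda)^{-2})$ uniformly on $|\zeta|\ge4$.*

To prove it, set $t=\zeta$, $\mathbf x=\sqrt2(X,Y)$, $r=|\mathbf x|$, $\Psi_j=a_je^{i\sigma_jt}q_j$ and $C_{jn}=r_{jn}a_n^2$. Products and functions of vectors are taken componentwise, and $C$ acts as a matrix. Then
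$$(i\partial_t+\Delta)q+\mathcal N(q)=0,\qquad \mathcal N(q)=q\,C(|q|^2-1).\tag{6}$$
The scaled core $\phi_j=\lambda\Phi_j(\lambda X,\lambda Y,\lambda^2\zeta)/a_j$ solves this equation with $\mathcal N$ replaced by $\mathcal N_0(\phi)=\phi\,C|\phi|^2$. All inner products carry the weights $d_ja_j^2$, which make $C$ self-adjoint. In the rest of this section the letters of Section 2 are reused with new meanings.

We write $q=\psi+w[\psi]$. The part $w$ contains the core, and $\psi$ is a slightly disturbed background solving
$$(i\partial_t+\Delta)\psi+\mathcal N(\psi)=F[\psi].\tag{7}$$
Section 3.1 constructs $w$ so that $F$ is small. Section 3.2 solves Equation (7) for all $t$, although the background may be modulationally unstable.

The parameters are
$$T=\lambda^{\min(\eta/7,\,1/20)},\qquad \Lambda=\lambda^{n},\qquad L=\log\Lambda,\qquad \omega(r)=\frac{\Lambda}{\Lambda+r},$$
where $n\ge2$ is fixed below. Constants in $\lesssim$ are independent of $\lambda$ unless stated otherwise.

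Norms refer to $t$ at fixed $r$ unless indicated, and $\|\cdot\|=\|\cdot\|_2$. Put $[f]_s=\|f_t\|_{H^{s-1}}$. For $0<s<1$ we have $[f]_s^2\approx\int_0^1\|f(\cdot+y)-f\|^2y^{-1-2s}dy$, so Lipschitz maps act boundedly on this seminorm. For larger $s$ we use Moser's inequality for smooth functions of bounded functions, on unit intervals. Define
$$\|F\|_\Lambda=\int_0^\infty\Big(\omega^{-9/10}\|F(r)\|+(\Lambda+r)^{-3}\|F(r)\|_{H^{1/4}}\Big)dr.$$

Let $\mathcal A$ be the set of continuous $\psi(t,r)$ with $|\psi_j|\le2$ such that, in the norm of $L^2(|t|\le\Lambda)$,
$$\|\psi(\cdot+y,r)-\psi(\cdot,r)\|\le|y|^{1/2}\quad(|y|\le1),\qquad \|\psi(\cdot,r)-\psi(\cdot,r')\|\le|r-r'|.$$

### 3.1 The nonlinear core and its radiation

**Proposition 1.** *For a suitable $n$ and all large $\lambda$, each $\psi\in\mathcal A$ determines continuous radial functions $w[\psi]$ and $F[\psi]$, vanishing for $|t|\ge2T$, with these properties.*

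*(a) If $\psi$ solves (7), then $\psi+w$ solves (6).*

*(b) $|w-\phi|\lesssim T^6$ everywhere, and $|w|\lesssim T/\lambda$ for $|t|\ge4$. For fixed $\lambda$, $w=O(r^{-1/2})$.*

*(c) $\|F\|_\Lambda\le L^{-7}$. The map $\psi\mapsto F$ is uniformly bounded, and continuous for locally uniform convergence.*

*(d) If $\|\psi(r)\|_{H^s(|t|\le\Lambda)}$ is bounded by a polynomial in $r$, then so is $\int_0^r\|F\|_{H^s}$. The second polynomial depends only on the first, $s$ and $\lambda$. Moreover $w\in L^2_{\mathbf x,\mathrm{loc}}H^s_t$.*

*Proof.* We use the Strichartz estimate [12]: the norm in $S=L^\infty_tL^2_{\mathbf x}\cap L^4_{t,\mathbf x}$ of a solution of $(i\partial_t+\Delta)v=f$ is controlled by the $L^2$ norm of its data and the norm of $f$ in $L^1_tL^2_{\mathbf x}+L^{4/3}_{t,\mathbf x}$.

**Bounds on the core.** Let $J=\mathbf x+2it\nabla=2it\,e^{ir^2/4t}\nabla e^{-ir^2/4t}$. For $\Gamma=\nabla$ or $J$, the Leibniz and Gagliardo–Nirenberg inequalities give
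$$\|\Gamma^m\mathcal N_0(\phi)\|_{L^{4/3}_{t,\mathbf x}}\lesssim\|\phi\|_{L^4_{t,\mathbf x}}^2\|\Gamma^m\phi\|_{L^4_{t,\mathbf x}}.$$
Take $\lambda=1$ and split $\mathbb R$ into finitely many intervals on which the $L^4$ norm is small. This gives $\Gamma^m\phi\in S$ for all $m$, so $e^{-it\Delta}\phi$ is bounded in Schwartz space. The formula for $e^{it\Delta}$ and rescaling now yield
$$|\nabla^aJ^m\phi|\lesssim\lambda^{a-m}\Theta,\qquad \Theta=b^{-1}(1+r/b)^{-10}\le\frac1{b+r},\qquad b=\lambda^{-1}+\lambda|t|.\tag{8}$$

**Propagation through the background.** The derivative of $\mathcal N$ at $\psi$ is $h\mapsto\mathcal V(\psi)h+\mathcal W(\psi)\bar h$, where
$$\mathcal V(\psi)_{jk}=\delta_{jk}\big(C(|\psi|^2-1)\big)_j+C_{jk}\psi_j\bar\psi_k,\qquad \mathcal W(\psi)_{jk}=C_{jk}\psi_j\psi_k.$$
The matrix $\mathcal V(\psi)$ is self-adjoint.

Let $\chi$ be a smooth cutoff equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Extend $\psi$ evenly in $r$, and let $\psi^\flat$ be its mollification in $(t,r)$ at scale $1/T$. Then $\|\psi-\psi^\flat\|_{L^2(|t|\le2T)}\lesssim T^{-1/2}$. Write $\mathcal V=(1-\chi(r))\mathcal V(\psi^\flat)$ and $\mathcal W=(1-\chi(r))\mathcal W(\psi^\flat)$.

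Define the unitary matrix $\mathcal U(t,r)$ as the propagator, from $s=0$ to $s=1$, of the generator $it\mathcal V(st,sr)$. It is the identity for $r\le1$ and satisfies
$$t\,\mathcal U_t+r\,\mathcal U_r=it\,\mathcal V\mathcal U.\tag{9}$$
For $|t|\le2T$, Duhamel's formula gives $|\partial^m\mathcal U|\lesssim T^{2m}$. Equation (9) then gives $|\partial_r^m\mathcal U|\lesssim T^{2m}|t|/r$ for $m\ge1$. Set
$$\mathcal G=2(t/r)^2\,\mathcal W\bar{\mathcal U},\qquad h_0=\mathcal U\phi+\mathcal G\bar\phi,\qquad h=\chi(t/T)h_0.$$
Using (9) and $(i\partial_t+\Delta)\bar\phi=2\Delta\bar\phi+\overline{\mathcal N_0(\phi)}$, we find
$$(i\partial_t+\Delta)h_0=-\mathcal U\mathcal N_0(\phi)-\mathcal V\mathcal U\phi-\mathcal W\,\overline{\mathcal U\phi}+\mathcal E,$$
$$\mathcal E=(\Delta\mathcal U)\phi+\frac{\mathcal U_r}{itr}\,\mathbf x\cdot J\phi+(i\mathcal G_t+\Delta\mathcal G)\bar\phi+2\mathcal G_r\bar\phi_r+\mathcal G\overline{\mathcal N_0(\phi)}+\frac{\mathcal W\bar{\mathcal U}}{r^2}(4t^2\Delta+r^2)\bar\phi.$$
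The error $\mathcal E$ vanishes for $r\le1$. For $r\ge1$ use (8) with the identities $2it\nabla=J-\mathbf x$ and $4t^2\Delta+r^2=-J\cdot J+2\mathbf x\cdot J+4it$. For $|t|\le2T$ they give
$$|\mathcal E|+\lambda^{-1}|\nabla\mathcal E|+|\mathcal G|\Theta\lesssim\frac{T^5(|t|+\lambda^{-1})\Theta}{r}\lesssim\frac{T^5}{\lambda r}\Big(1+\frac r{\lambda T}\Big)^{-2}.\tag{10}$$

Define the residual
$$\mathcal R(v)=(i\partial_t+\Delta)h+\mathcal N(\psi+h+v)-\mathcal N(\psi),$$
and let $\chi_0=\chi(t)\chi(r/2)$. For $r\ge2$ and $|t|\le2T$,
$$|\mathcal R(0)|\lesssim T^{-1}\Theta\,\mathbf 1_{|t|\ge T}+|\psi-\psi^\flat|\Theta+\Theta^2+\big(|\mathcal E|+|\mathcal G|\Theta\big).$$
In the norm $\int_2^\infty\omega^{-9/10}\|\cdot\|\,dr$ these four terms are at most constant multiples of $T^{-1/2}$, $T^{-1/2}\log\lambda$, $\lambda^{-1/2}$ and $T^{6}/\lambda$. For $r\le2$ and $|t|\ge1$ we have $|\mathcal R(0)|\lesssim T^5/\lambda$. Therefore
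$$\int_0^\infty\omega^{-9/10}\|(1-\chi_0)\mathcal R(0)\|\,dr\lesssim T^{-1/2}\log\lambda.\tag{11}$$

**Correction near the focus.** We solve
$$(i\partial_t+\Delta)v=-\chi_0\mathcal R(v),\qquad v=0\ \text{ for }t\le-2.\tag{12}$$
For $r\le1$ the terms cubic in $\phi$ cancel, and for $r\ge1$ we have $\Theta\le1$. So on the support of $\chi_0$, with $\Xi=1+\Theta+|v|$,
$$|\mathcal R(v)|\lesssim T^5/\lambda+\Theta+\Theta^2+\Xi^2|v|,$$
$$|\nabla\mathcal R(v)|\lesssim T^5+\lambda(\Theta+\Theta^2+\Xi^2|v|)+\Xi^2|\nabla v|+|\psi_r|(1+\Theta^2+|v|^2).$$
The derivative of $\mathcal R$ with respect to $v$ is $O(\Xi^2)$. On the same set we have three estimates.

- By (8), $\|\Theta\|_{L^4_{t,\mathbf x}}\lesssim1$ and $\|\Theta+\Theta^2\|_{L^1_tL^2_{\mathbf x}}\lesssim\int dt/b\lesssim\lambda^{-1}\log\lambda$.
- At fixed $r$, $\|\psi_r\Theta^2\|_{4/3}\lesssim\|\Theta^2\|_4\lesssim\lambda^{-1/4}(r+\lambda^{-1})^{-7/4}$. This is $O(1)$ in $L^{4/3}(r\,dr)$.
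- By the Hölder and Gagliardo–Nirenberg inequalities, $\|\psi_r|v|^2\|_{L^{4/3}_{t,\mathbf x}}\lesssim\|v\|^2_{L^8_{t,\mathbf x}}\lesssim\|v\|_S\|\nabla v\|_S$.

Split $[-2,2]$ into $O(1)$ intervals on which $1+\Theta$ is small in $L^4(\operatorname{supp}\chi_0)$. The Strichartz contraction on successive intervals gives a unique, hence radial, solution with
$$\|v\|_S\lesssim T^5/\lambda,\qquad \|\nabla v\|_S+\|Jv\|_S\lesssim T^5.\tag{13}$$
The bound for $Jv$ follows from the same source estimates, because $\mathbf x$ and $t$ are bounded on $\operatorname{supp}\chi_0$.

By (13) and Sobolev embedding, $\nabla(\chi_0\mathcal R)$ is $O(\lambda^4)$ in $L^2_tL^{3/2}_{\mathbf x}$. Since $\|e^{it\Delta}\|_{L^{3/2}\to L^3}\lesssim|t|^{-1/3}$, it follows that $\nabla v$ is $O(\lambda^4)$ in $L^\infty_tL^3_{\mathbf x}$. Now use
$$\|v\|_{L^\infty_{\mathbf x}}\lesssim\|v\|_{L^m_{\mathbf x}}^{m/(m+6)}\|\nabla v\|_{L^3_{\mathbf x}}^{6/(m+6)}$$
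with $m$ large. It shows that $v$ is continuous and $|v|\lesssim T^6$. If $\psi$ converges locally uniformly in $\mathcal A$, then $v$ converges in $S$ by the contraction estimate, and hence uniformly.

**The force.** Put $\tilde v=\chi(t/2)v$ and
$$w=h+\tilde v,\qquad F=-(1-\chi_0)\mathcal R(\tilde v)-\tfrac i2\chi'(t/2)v.$$
Substitution gives (a). The preceding bounds and the $r^{-1/2}$ decay of radial $H^1$ functions give (b). They also give the boundedness and continuity in (c).

We have $|F|\lesssim|(1-\chi_0)\mathcal R(0)|+T^{12}|v|\mathbf 1_{|t|\le4}$. From (13), use the $L^4$ bound on $v$ for $r\le1$, the $L^2$ bound for $1\le r\le\lambda$, and the $L^2$ bound on $\mathbf xv$ for $r\ge\lambda$. Together with (11), this gives
$$\int_0^\infty\omega^{-9/10}\|F\|\,dr\lesssim(T^{-1/2}+T^{17}/\lambda)\log\lambda.\tag{14}$$

For regularity we use Agmon's estimate [13]: $\langle r\rangle^{-1}(\Delta+z)^{-1}\langle r\rangle^{-1}$ has norm $O(|z|^{-1/2})$ on $L^2(\mathbb R^2)$ for nonreal $z$ with $|z|\ge1$. Applied to the time Fourier transform of $e^{-t}v$, it gives
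$$\|\langle r\rangle^{-1}\tilde v\|_{L^2_{\mathbf x}H_t^{s'+1/2}}\lesssim\|\chi_0\mathcal R(\tilde v)\|_{L^2_{\mathbf x}H_t^{s'}}.$$
The residual is a polynomial in the bounded functions $\psi,\tilde v$ and their conjugates, with smooth coefficients. Moser's inequality therefore lets us iterate from $s'=0$ to $s'=s$. Interpolating the resulting $H^{s+1/2}$ bound with $|v|\lesssim T^6$ makes $\|\tilde v(r)\|_{H^s}$ integrable in $dr$ at $r=0$. The same holds for $\chi'(t/2)v$. This proves (d).

For $s=1/4$ the argument applies to every $\psi\in\mathcal A$ and involves only $|t|\le2T+1$. It gives $\int_0^r\|F\|_{H^{1/4}}\lesssim\lambda^{n_0}(1+r)^2$ with $n_0\ge0$ independent of $n$. Taking $n=n_0+2$ and using (14) proves (c). ∎

### 3.2 Response of the background

**Proposition 2.** *For large $\lambda$, Equation (7) has a solution $\psi\in\mathcal A$ with $\big||\psi_j|^2-1\big|\lesssim L^{-2}$ and $\psi\to1$ as $|t|+r\to\infty$. For fixed $\lambda$, $\psi-1=O((1+r)^{-1/5})$, and each $[\psi(r)]_s$ is polynomially bounded in $r$.*

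We first work on $0\le r\le R$, where $R\ge\Lambda$, with period $R^2$ in $t$. Constants in $\lesssim$ do not depend on $R$. Each frequency $\tau\in2\pi R^{-2}\mathbb Z$ has measure $R^{-2}$, so that $\|f\|=\|\hat f\|_{L^2}$, $\|f\|_\infty\le\|\hat f\|_{L^1}$ and $|\hat f|\le\|f\|_1$. The subscripts lo and hi denote the parts with $|\tau|\le1$ and $|\tau|>1$. We write $\operatorname{div}B=r^{-1}(rB)_r$, and $(\cdot,\cdot)$ for the real inner product in $t$.

**Modes.** The linearization of (6) at $q=1$ is $\Delta+M$, where $Mf=if_t+2C\operatorname{Re}f$ is symmetric. On an eigenspace of $C$ with eigenvalue $\mu$, the operator $M$ acts on $(\operatorname{Re}f,\operatorname{Im}f)$ with symbol
$$\begin{pmatrix}2\mu&-i\tau\\ i\tau&0\end{pmatrix}.$$
Let $\Pi^+$ project on its eigenvalues $k^2\ge0$, and $\Pi^-$ on its eigenvalues $-\kappa^2<0$. For $\tau\ne0$ there is one of each, and
$$k\kappa=|\tau|,\qquad k^2+\kappa^2=2\sqrt{\mu^2+\tau^2},\qquad |e_+|=\frac{k}{\sqrt{k^2+\kappa^2}}\le\frac k{|\tau|^{1/2}},\qquad |e_-|=\frac{\kappa}{\sqrt{k^2+\kappa^2}}.\tag{15}$$
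Here $e_\pm$ are the first entries of the unit eigenvectors. In particular $[f]_{1/2}\lesssim\||M|^{1/2}f\|$. For $|\tau|>1$ we have $k\approx\kappa\approx|\tau|^{1/2}$. There $\Pi^+$ differs by $O(1/|\tau|)$ from its value for $C=0$, which is the projection on the negative frequencies of the complex function $f$.

For $\nu\in2^{\mathbb Z}$, let $Z_\nu$ be the set of modes with $\nu/2<\kappa\le\nu$. Its high part is empty unless $\nu\gtrsim1$, and has measure $\lesssim\nu^2$. Its low part is empty unless $\nu\lesssim1$, has measure $\lesssim\nu$, and satisfies
$$\|e_-\|_{L^2(Z_\nu,\,|\tau|\le1)}\lesssim\nu.\tag{16}$$
Indeed $|e_-|\lesssim\kappa$ if $\mu\ne0$, while the measure is $\lesssim\nu^2$ if $\mu=0$.

**Lemma 1.** *Let $\alpha,\beta$ be regular at $r=0$, with $\Delta\alpha+k^2\alpha=\operatorname{div}B+f$ and $\Delta\beta-\kappa^2\beta=\operatorname{div}B+f$. Then*
$$|\alpha(r)|\lesssim|\alpha(0)|+\int_0^r|B|\,ds+\frac1{k+1/r}\int_0^r\Big(\frac sr\Big)^{1/2}|f|\,ds,\tag{17}$$
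$$\kappa|\beta(r)|\lesssim\kappa e^{-\kappa(R-r)/2}|\beta(R)|+\int_0^Re^{-\kappa|r-s|/2}(\kappa|B|+|f|)\,ds.\tag{18}$$
*If $B=0$, then $k|\alpha|+|\alpha_r|\lesssim k|\alpha(0)|+\int_0^r|f|$, and $|\beta_r|$ obeys the bound (18).*

*Proof.* We have $\alpha=\alpha(0)J_0(kr)+\int_0^r(g_0B+g_1f)\,ds$. Here $g_0,g_1$ solve the homogeneous equation with Cauchy data $(1,0)$ and $(0,1)$ at $r=s$. For a homogeneous solution $g$, both
$$|g'|^2+k^2|g|^2\qquad\text{and}\qquad|(\sqrt r g)'|^2+\Big(k^2+\frac1{4r^2}\Big)r|g|^2$$
are nonincreasing. Thus $|g_0|\le1$ and $(k+1/r)|g_1|+|g_1'|\lesssim(s/r)^{1/2}$.

For $\beta$, the Green function with respect to $s\,ds$ is $-I_0(\kappa r_<)\tilde K(\kappa r_>)$, where $\tilde K=K_0-I_0K_0(\kappa R)/I_0(\kappa R)$. The boundary value contributes $\beta(R)I_0(\kappa r)/I_0(\kappa R)$. Integrate the term $\operatorname{div}B$ by parts, and use $I_1\le I_0$, $0\le\tilde K\le K_1$ and $|\tilde K'|\le2K_1$. Each required kernel is then bounded by a multiple of $\kappa sI_0(\kappa r_<)K_1(\kappa r_>)$. The claims follow from $I_0(x)\approx(1+x)^{-1/2}e^x$ and $K_1(x)\approx x^{-1}(1+x)^{1/2}e^{-x}$. ∎

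**Intensity and phase.** Write
$$\psi=e^W,\quad W=\ell+i\theta,\quad \rho=e^{2\ell}=1+2p,\quad U=p+i\theta,\quad P=\ell_r+i\rho\theta_r.$$
Equation (7) has the two equivalent forms
$$(\Delta+M)W=-W_r^2-2C(p-\ell)+F/\psi,\tag{19}$$
$$\operatorname{div}P+MU=A+\tilde F,\tag{20}$$
where $A=\theta_r^2-\ell_r^2$ is real and $\tilde F=\operatorname{Re}(F/\psi)+i\rho\operatorname{Im}(F/\psi)$. We use (19) at high frequency and (20) at low frequency. Accordingly, set
$$Y=U_{\rm lo}+W_{\rm hi},\qquad D=U-Y=(p-\ell)_{\rm hi},\qquad Y^\pm=\Pi^\pm Y.$$
Let $\alpha,\beta$ be the mode amplitudes of $Y^+,Y^-$. We seek $W$ in $\mathcal X=C([0,R];H^2)\cap C^1([0,R];H^{3/2})$ with
$$W_r(0)=0,\qquad Y^+(0)=0,\qquad Y^-(R)=0,\tag{21}$$
and with the bounds
$$\|Y_r\|+\||M|^{1/2}Y\|\le\varepsilon\omega^{1/2},\qquad \|p\|_\infty+\|\theta_{\rm hi}\|_\infty\le\varepsilon L\omega^{2/5}.\tag{22}$$
The low-frequency part of the phase is not required to be small.

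Suppose (22) holds with $\varepsilon\le L^{-3}$. Since $p-\ell$ vanishes to second order in $p$, we have $\|D_r\|+\|D\|_{H^{1/2}}\lesssim\|p\|_\infty(\|U_r\|+[U]_{1/2})$. Absorbing this term gives, without use of the equation,
$$\begin{gathered}\|f_r\|+[f]_{1/2}\lesssim\varepsilon\omega^{1/2}\quad\text{for }f=U,W,\psi,\\ \|D_r\|+\|D\|_{H^{1/2}}+\|P-U_r\|\lesssim\varepsilon L^{-2}\omega^{9/10}.\end{gathered}\tag{23}$$
In particular $\psi$, extended independently of $r$ beyond $R$, belongs to $\mathcal A$.

**Lemma 2.** *Let $\Lambda$ be large, $0<\varepsilon\le L^{-3}$ and $\|F\|_\Lambda\le\varepsilon L^{-3}$. If $W\in\mathcal X$ satisfies (19), (21) and (22), then it satisfies (22) with $\varepsilon/2$ in place of $\varepsilon$. Moreover, with $c_\Lambda$ independent of $R$,*
$$\|U\|_\infty\le c_\Lambda(1+r)^{-1/5},\qquad \|U\|_4\le c_\Lambda(1+r)^{1/10}.\tag{24}$$

*Proof.* **Step 1: a crude higher norm.** Let $Z$ be the part of $W(0)$ with frequencies $\tau\le1$. Because $\Pi^+W_{\rm hi}(0)=0$, the part with $\tau<-1$ is one derivative smoother than $W(0)$. Hence $\|Z_t\|\lesssim\varepsilon$. Also $\|\operatorname{Re}Z-\ell(0)\|\lesssim\varepsilon$, so $\operatorname{Re}Z$ is bounded.

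Now $\psi(0)=e^Ze^{W(0)-Z}$, and the second factor is bounded and has only nonnegative frequencies. Thus, for $\nu\ge1$,
$$\|\psi(0)_{\tau<-\nu}\|\lesssim\|(e^Z)_{\tau<-\nu}\|\lesssim\varepsilon/\nu.\tag{25}$$
The same argument bounds $\psi(R)_{\tau>\nu}$.

Apply Lemma 1 to $\Delta\hat\psi-\tau\hat\psi=\hat F-\widehat{\mathcal N(\psi)}$, with data at $0$ for $\tau<-1$ and at $R$ for $\tau>1$. By (23), $[\mathcal N(\psi)]_{1/2}\lesssim\varepsilon$. We obtain
$$[\psi]_{3/4}\lesssim\varepsilon(\Lambda+r)^3.\tag{26}$$
The same bound holds for $W$, $U$ and $Y$, because $\theta$ has small oscillation on unit intervals of $t$.

**Step 2: evanescent modes.** Equations (19) and (20) give $(\Delta+M)Y=\operatorname{div}B+f$, where
$$B=(U_r-P)_{\rm lo}+\frac1r\int_0^r\big(\tilde F_{\rm lo}+(F/\psi)_{\rm hi}\big)s\,ds,\qquad f=A_{\rm lo}-(W_r^2)_{\rm hi}-2CD.$$
For $s\le r$ we have $s/r\le(\omega(r)/\omega(s))^{9/10}$. Also $\|A\|_1+\|W_r^2\|_1\lesssim\varepsilon^2\omega$. Since $A$ is real, it enters the equation for $\beta$ with the factor $\bar e_-$. So (16) and (23) imply
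$$\|B\|+\nu^{-1}\|\hat f\|_{L^2(Z_\nu)}\lesssim\varepsilon L^{-2}\omega^{9/10}.$$
By (18) and Minkowski's inequality,
$$\|\kappa\beta\|_{L^2(Z_\nu)}\lesssim\varepsilon L^{-2}\int_0^\infty\nu e^{-\nu|r-s|/4}\omega(s)^{9/10}ds\lesssim\varepsilon L^{-2}\,\omega(r+1/\nu)^{9/10}.\tag{27}$$
Summing over $\nu\le(\Lambda+r)^8$ costs a factor $\log(\Lambda+r)\lesssim L\omega^{-1/10}$. By (26), the remaining blocks sum to $O(\varepsilon/(\Lambda+r))$. Hence
$$\sum_\nu\|\kappa\beta\|_{L^2(Z_\nu)}\lesssim\varepsilon L^{-1}\omega^{4/5}.\tag{28}$$

**Step 3: intensity.** Split the high frequencies at $|\tau|=(\Lambda+r)^{16}$. The Cauchy–Schwarz inequality, (23) and (26) bound the Fourier $L^1$ norms of $U_{\rm hi}$ and $Y_{\rm hi}$ by $O(\varepsilon\omega^{1/2}\log^{1/2}(\Lambda+r))$.

The same bound holds for $\operatorname{Re}Y^+_{\rm lo}$. For $|\tau|>(\Lambda+r)^{-2}$ this follows from $|e_+\alpha|\le|\tau|^{-1/2}k|\alpha|$. For the remaining frequencies it follows from
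$$\|Y^+\|\le\int_0^r\|Y_r\|\,ds\le2\varepsilon r\omega^{1/2}.\tag{29}$$
Finally, (16) and (28) bound the Fourier $L^1$ norm of $\operatorname{Re}Y^-_{\rm lo}$. Altogether,
$$\|p\|_\infty+\|U_{\rm hi}\|_\infty+\|\operatorname{Re}Y^+\|_\infty\lesssim\varepsilon L^{1/2}\omega^{2/5}.\tag{30}$$
For large $L$ this improves the second inequality of (22).

**Step 4: a Lyapunov function in $r$.** Put $H=(U_r,P)+(U,MU)$. Direct differentiation gives $(U_r,P)_r=2(U_r,P_r-A)$. Hence, by (20),
$$H_r=-\frac2r(U_r,P)+2(U_r,\tilde F).$$
Define
$$E=rH+(Y^+,P)+\frac{\|Y^+\|^2}{2r}.$$
Then $E(0+)=0$ by (29), and another use of (20) gives
$$\begin{aligned}E_r={}&(Y^-+D,MU)-(Y^-_r+D_r,P)+\frac{(Y^+,Y_r-P)}r\\&+(Y^+,A)+(2rU_r+Y^+,\tilde F)-\frac{\|Y^+\|^2}{2r^2}.\end{aligned}$$
By (23), the first two terms equal $-\|\kappa\beta\|^2-\|Y_r^-\|^2+O(\varepsilon^2L^{-2}\omega^{7/5})$. By (23), (29) and (30), the next two are $O(\varepsilon^2L^{-2}\omega^{7/5})$. The force term is $O(\varepsilon r\omega^{1/2}\|F\|)$.

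Since $\int_0^r\omega^{7/5}\lesssim r\omega$ and $r\omega$ is increasing, integration gives the upper bound $E\lesssim\varepsilon^2L^{-2}r\omega$. On the other hand, completing the square gives
$$E/r\ge\tfrac12\|Y_r\|^2+\|k\alpha\|^2-\|\kappa\beta\|^2-O(\varepsilon^2L^{-2}\omega).$$
With (28) we get $\|Y_r\|+\||M|^{1/2}Y\|\lesssim\varepsilon L^{-1}\omega^{1/2}$. This improves the first inequality of (22).

**Step 5: phase.** In this step constants may depend on $\Lambda$. For $|\tau|\le1$, (15) and (17) give
$$|\alpha|\lesssim\int_0^r|\hat B|\,ds+\min(r,|\tau|^{-1/2}).$$
Thus $\|\alpha_{\rm lo}\|_{L^2}\lesssim(1+r)^{1/10}$. By (22), $\|\tau\alpha_{\rm lo}\|_{L^2}\lesssim(1+r)^{-1/2}$. Splitting at $|\tau|=(1+r)^{-3/5}$ gives $\|\alpha_{\rm lo}\|_{L^1}\lesssim(1+r)^{-1/5}$.

By (27) and Hölder's inequality,
$$\|\beta_{\rm lo}\|_{L^1}\lesssim\sum_{\nu\lesssim1}\nu^{-1/2}(r+1/\nu)^{-9/10}\lesssim(1+r)^{-2/5},\qquad \|\beta_{\rm lo}\|_{L^{4/3}}\lesssim\sum_{\nu\lesssim1}\nu^{3/20}\lesssim1.$$
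The Hausdorff–Young inequality, together with (23) and (30) for $U_{\rm hi}$, gives (24). ∎

*Proof of Proposition 2.* Let $F_R[\psi]$ be $F[\psi]$ mollified in $t$ at scale $1/R$ and extended periodically. Consider (19) and (21) with the force $\sigma F_R[e^W]$, $0\le\sigma\le1$. By Proposition 1(c), Lemma 2 applies with $\varepsilon=L^{-3}$.

**Higher bounds.** For solutions satisfying (22), Step 1 can be iterated. Suppose that $[\psi]_s$ is polynomially bounded in $r$. Then so is $[W]_s$, and hence $[Z]_{s+1}$ is bounded. The first inequality in (25) bounds the data at $r=0$ in $H^{s+1/2}$. The data at $R$ are bounded by a polynomial in $R$, which the exponential factor in (18) converts to a polynomial in $r$. Lemma 1 and Proposition 1(d) now bound $[\psi]_{s+1/2}+\|\psi_r\|_{H^s}$ polynomially.

All these bounds are uniform in $R$ and $\sigma$. With (24) they give $\|W\|_{\mathcal X}<N$ for some $N=N(R,\lambda)$.

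**Degree.** Let $\mathcal O\subset\mathcal X$ be the open set on which $\|W\|_{\mathcal X}<N$ and (22) holds strictly with $\varepsilon=L^{-3}$. By Lemma 2 and the bound just proved, no solution lies on $\partial\mathcal O$.

Let $\mathcal S$ be the inverse of $\Delta+M$ under the conditions $W_r(0)=\Pi^+W(0)=\Pi^-W(R)=0$. The problem can be written as
$$W+\mathcal S\Pi^+(W_r^2)=\mathcal K_\sigma(W),\tag{31}$$
$$\mathcal K_\sigma(W)=-\mathcal S\Pi^-(W_r^2)+\mathcal S\big(\sigma e^{-W}F_R[e^W]-2C(p-\ell)\big)+\mathcal B(W).$$
Here $\mathcal B(W)$ is the regular homogeneous solution with boundary data $-\Pi^+(p-\ell)_{\rm lo}(0)$ and $-\Pi^-(p-\ell)_{\rm lo}(R)$. It takes values in a finite-dimensional space.

Consider the operators $\mathcal S\Pi^-:C([0,R];H^{3/2})\to\mathcal X$ and $\mathcal S:C([0,R];H^2)\to\mathcal X$. On finitely many modes they are compact. On $|\tau|>\nu^2$ their norms are $O(R/\nu)$, by Lemma 1. So they are compact, and $\mathcal K_\sigma$ is a compact homotopy on $\overline{\mathcal O}$.

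On the left of (31), replace $W_r(r)$ by its radial retraction onto the ball of radius $N$ in $H^{3/2}$. This changes nothing on $\overline{\mathcal O}$. The operator $\mathcal S\Pi^+$ is of Volterra type, so the modified nonlinear term is a contraction in a norm weighted by $e^{-cr}$ with $c$ large. The left side therefore has a Lipschitz inverse. Equation (31) becomes $W=\mathcal T_\sigma(W)$ with $\mathcal T_\sigma$ compact.

At $\sigma=0$, repeated use of Lemma 2 shows that $W=0$ is the only solution in $\overline{\mathcal O}$. Its index is 1, since $\mathcal T_0(W)=O(\|W\|_{\mathcal X}^2)$. Homotopy invariance of the Leray–Schauder degree [14] gives a solution $\psi_R$ at $\sigma=1$.

**The limit.** By (23) and (26), the $\psi_R$ are uniformly Hölder continuous on each strip $\mathbb R\times[0,r_0]$. As $R\to\infty$, a subsequence converges locally uniformly to some $\psi\in\mathcal A$. By Proposition 1(c), this limit solves (7) in distributions. It inherits the bound on $p$, the polynomial bounds, and the bounds (24) for $\psi-1$.

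The function $\psi-1$ is uniformly continuous on each strip and lies in $L^4(dt)$ for each $r$. It therefore tends to zero uniformly on each strip as $|t|\to\infty$. The first bound in (24) covers large $r$. ∎

*Proof of the Theorem.* By the two propositions, $q=\psi+w[\psi]$ is a bounded solution of (6). All its $t$-derivatives lie in $L^2_{\rm loc}$, and by Moser's inequality so do those of $\mathcal N(q)$. Repeated elliptic regularity for $\Delta q=-iq_t-\mathcal N(q)$ shows that $q$ is smooth.

Statements 2 and 3 follow from Propositions 1(b) and 2. Statement 1 follows from $|q-\phi|\lesssim T^6\le\lambda^{6\eta/7}$ and $|e^{i\sigma_jt}-1|\,|\phi|\lesssim|t|\Theta\le1/\lambda$. ∎

## 4. Symbiotic similaritons as cores

We return to the notation of Section 2. Let $Q>0$ be the Townes profile, the decaying radial solution of $\frac12\Delta Q-Q+Q^3=0$, and let $P_Q=\int Q^2$. Weinstein's inequality [15] states that $\int|f|^4\le P_Q^{-1}\int|f|^2\int|\nabla f|^2$.

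**Beams below the critical power.** Put
$$\kappa_*=\max\Big\{\sum_{j,n}d_jr_{jn}s_js_n:\ s_j\ge0,\ \sum_jd_js_j=1\Big\}.$$
Every radial Schwartz datum with
$$\kappa_*\sum_jd_j\int|\Phi_j|^2<P_Q\tag{32}$$
generates a core, by the following classical argument. Let $V=\sum d_jr_{jn}\int|\Phi_j|^2|\Phi_n|^2$. The powers are conserved, and so are
$$\sum_jd_j\int|\nabla\Phi_j|^2-V\qquad\text{and}\qquad\sum_jd_j\int\big|((X,Y)+i\zeta\nabla)\Phi_j\big|^2-\zeta^2V.$$
Under (32), Weinstein's inequality shows that each of these controls its first term. Hence the solution is global and $\int|\Phi|^4dX\,dY\lesssim(1+\zeta^2)^{-1}$.

The two profiles at the focus can thus be chosen independently, subject only to (32). If $\kappa_*\le0$, there is no restriction on their power.

**Townes pairs.** Suppose that $s_1,s_2>0$ solve $\sum_nr_{jn}s_n=1$ for $j=1,2$. This is the condition under which the bright–bright pair of [1] exists. Then $\sqrt{s_j}\,\Phi_0$ solves (4) whenever $\Phi_0$ solves the scalar focusing equation.

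Take $\Phi_0(0)=(1-\delta)Q$. By the scalar case of (32), this gives a core for $0<\delta<1$. As $\delta\to0$, continuous dependence in $H^2$ gives uniform convergence to the soliton pair $\sqrt{s_j}\,Qe^{i\zeta}$ on bounded intervals of $\zeta$. The Theorem therefore yields waves that rise from the background, follow a symbiotic Townes pair for any prescribed number of periods to any prescribed relative accuracy, and then disappear.

The same argument applies to the collapsing similariton $|\zeta|^{-1}Q(\varrho/|\zeta|)e^{i\varrho^2/2\zeta-i/\zeta}$, where $\varrho^2=X^2+Y^2$ and $\zeta<0$. It gives rogue waves that compress self-similarly by any prescribed factor.

**A soliton with a rogue peak.** By the Strichartz iteration used for (12), the data whose solutions have finite $L^4$ norm form an open set in $L^2$, on which the solution depends continuously in $L^\infty_\zeta L^2$. We may therefore add $\delta'Ne^{-N^2\varrho^2}$ to either component of the Townes datum, with $\delta'$ small and $N$ arbitrary. The resulting core stays $L^2$-close to the soliton pair over the prescribed distance. At $\zeta=0$ it has an arbitrarily higher peak in the chosen component alone. This is a fully localized counterpart of the coexistence of a soliton and a rogue wave in the semirational solutions of [1,2].

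For Manakov coupling, Equation (4) is invariant under unitary rotations of $(\Psi_1,\Psi_2)$. The Theorem then also holds for $a_2=0$, and the soliton can be placed in the component without background.

### 4.1 Generalized tapering and peak intensity

By Equation (3), the intensity at $x=y=z=0$ is
$$|u_j|^2=\frac{A_0^2\lambda^2}{W(0)^2}\big(|\Phi_j(0,0,0)|^2+o(1)\big),\qquad\lambda\to\infty.$$
The ratio of $|u_j|^2$ to the background intensity $A_0^2a_j^2e^{2\Omega}/W^2$ tends to 1 as $|x|+|y|+|z|\to\infty$.

For $\beta=1$ and $c>0$, the Riccati widths $W=\sqrt{c(c+1)}\operatorname{sech}z/(c+1+\tanh z)$ of [1] satisfy our assumptions. They multiply both the peak and the background at $z=0$ by $1+1/c$. The contrast is determined by $\lambda$ and the core, and does not depend on the taper.

## 5. Conclusion

We have proved that the vc-CNLSE, under the functional constraints of [1], has smooth vector rogue waves of arbitrary height that are localized in all three variables. Any dispersing radial beam can be prescribed as the core, with relative error $O(\lambda^{-1+\eta})$. This holds for all couplings satisfying (5), on modulationally stable and unstable backgrounds, and it includes symbiotic Townes pairs with or without an additional peak.

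The solutions are exact but are not given in closed form. Their peaks are fed by a converging beam, and we do not claim that they are stable or that the decay exponent $1/5$ is optimal. Non-radial cores, and solitons that persist for all $z$ together with the rogue wave, are left for future study.
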